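\documentclass[10pt]{amsart}
\usepackage{fullpage, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\T}{\mathrm{II}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

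\begin{document}

\title{Rigidity of ultraproducts: \\ Tensor products and free products of $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L10, 46L36, 46L54, 46M07}
\keywords{$\T$ factor, ultraproduct, unique prime factorization, Kurosh theorem, intertwining, elementary equivalence}

\begin{abstract}
We show that whenever an ultraproduct $\T$ factor embeds in a tensor product, a free product, or a crossed product, a corner of it can be conjugated into one of the constituent algebras.  It follows that tensor products of arbitrary ultraproducts have unique prime factorization, and that a free product of arbitrary ultraproducts determines its free factors up to unitary conjugacy.  This settles a problem of Kunnawalkam Elayavalli on free products of ultrapowers and, up to the unavoidable amplifications, its companion on tensor products.
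\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ways in which an ultraproduct $\T$ factor can sit inside a larger von Neumann algebra.  Our aim is to recover ultraproducts from their tensor products and free products.  We assume nothing about the factors from which the ultraproducts are formed, which may for instance be matrix algebras, the hyperfinite factor $R$, or free group factors.

Ultraproducts have long been known to resist decomposition.  Popa showed that they have no Cartan subalgebras \cite{P83}, and Fang, Ge, and Li showed that ultrapowers are prime \cite{FGL}.  As noted in \cite{KE}, Popa's arguments also exclude crossed product and free product decompositions.  Uniqueness is another matter.  Unique prime factorization theorems, beginning with that of Ozawa and Popa \cite{OP}, typically depend on some form of negative curvature or spectral gap.  Kurosh-type theorems for free products \cite{Oz,IPP,Pe,HU} ask that the free factors have a feature such as property (T), property $\Gamma$, a tensor decomposition, or a Cartan subalgebra.  The first group of results does not cover $R^\U$, and the second does not cover $L(\FF_2)^\U$.  Kunnawalkam Elayavalli's problem list ends by asking whether tensor products and free products of ultrapowers remember their factors, at least up to elementary equivalence \cite[Problems 49 and 50]{KE}.

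We show that they remember more than this.  Every tensor decomposition of a finite tensor product of ultraproducts arises by regrouping the given factors, up to amplification and unitary conjugacy (Theorem \ref{T:upf}).  In particular the finite tensor powers of $R^\U$ are pairwise nonisomorphic.  In a finite free product of ultraproducts, the free factors are unique up to order and unitary conjugacy (Theorem \ref{T:kurosh}).  A precedent for drawing rigidity from nonseparability is the theorem of Boutonnet, Drimbe, Ioana, and Popa that distinguishes the free powers of a nonseparable abelian algebra \cite{BDIP}.

Both results come from a statement about embeddings.  An ultraproduct inside a tensor product or an amalgamated free product intertwines into one of the factors, and an ultraproduct inside a crossed product intertwines into the base (Theorem \ref{T:embed}).  No condition is placed on the relative commutant or the normalizer.  One consequence is that no ultraproduct embeds in a group von Neumann algebra or in an algebra with a Cartan subalgebra (Corollary \ref{T:small}).  Embeddings of ultraproducts into group von Neumann algebras are the subject of a recent preprint of Ma \cite{Ma}, and we claim no priority for that corollary.

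The main new tool is a uniform approximation principle (Theorem \ref{T:uniform}).  Take any set of contractions generating the ambient algebra.  To any given accuracy, the whole unit ball of the ultraproduct is approximated by polynomials in these generators with bounded degree, bounded coefficients, and a bounded number of terms.  This is an analogue of Bergman's theorem that an infinite symmetric group has finite diameter with respect to every generating set \cite{Be}.

We use only one property of ultraproducts, namely that all their Haar unitaries are conjugate, so the reader needs no background in logic.  Section \ref{S:back} explains this property and states the results we take from the literature.

\section{Ultraproducts, Haar unitaries, and intertwining} \label{S:back}

\subsection{Ultraproducts}
Every von Neumann algebra $M$ in this paper carries a faithful normal tracial state $\tau$, and distances are measured in $\|x\|_2 = \tau(x^*x)^{1/2}$.  We call $M$ \textit{separable} if it is separable in this norm; this is never assumed unless stated.  We write $M_{\leq 1}$ for the operator norm unit ball, $\Un(M)$ for the unitary group, and $E_B$ for the trace-preserving conditional expectation onto a unital von Neumann subalgebra $B$.  A \textit{Haar unitary} is a unitary $u$ with $\tau(u^n) = 0$ for all $n \neq 0$.

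Let $\U$ be a free ultrafilter on $\NN$.  By an \textit{ultraproduct} we mean a tracial ultraproduct $\Pi_\U M_n$ of finite factors with $\lim_\U \dim M_n = \infty$.  This is a $\T$ factor, and when all $M_n$ equal $N$ it is the ultrapower $N^\U$.  Factors that have isomorphic ultrapowers are elementarily equivalent, written $\equiv$.  We need the following facts.

\begin{theorem} \label{T:facts} ${}$
\begin{enumerate}
\item (Saturation, \cite[Proposition 7.6]{BBHU}) Consider countably many $*$-polynomial equations with coefficients in an ultraproduct $P$.  If every finite subset has arbitrarily good approximate solutions in $P_{\leq 1}$, then the whole system has a solution in $P_{\leq 1}$.
\item (Downward L\"owenheim--Skolem, see \cite[Theorem 2.3]{FHS}) Every countable subset of a $\T$ factor lies in a separable $\T$ subfactor.
\item (Popa \cite{P95}) If $N$ is a separable $\T$ factor, then $N^\U$ contains a Haar unitary that is free from $N$.
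\end{enumerate}
\end{theorem}

\subsection{Haar unitaries}

\begin{definition}
A $\T$ factor $P$ is \textit{Haar homogeneous} if any two Haar unitaries in $P$ are conjugate by a unitary of $P$.
\end{definition}

\begin{proposition} \label{T:haar} ${}$
\begin{enumerate}
\item Every ultraproduct is Haar homogeneous.  So is the relative commutant of a separable subalgebra of an ultraproduct, whenever it is a $\T$ factor.
\item In a Haar homogeneous factor, any trace-preserving isomorphism between diffuse separable abelian unital subalgebras is implemented by a unitary.
\item Nonzero corners of Haar homogeneous factors are Haar homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): Let $u,u'$ be Haar unitaries in a $\T$ factor.  Their spectral projections for a partition of the circle into $k$ equal arcs all have trace $1/k$.  Matching these gives a unitary $w$ with $\|wuw^* - u'\| \leq 2\pi/k$.  Now apply saturation to the equations $w^*w = ww^* = 1$ and $wu = u'w$.  For a relative commutant, add countably many commutation relations.

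(2): The domain is generated by a Haar unitary, whose image is again a Haar unitary.

(3): Let $e \neq 0,1$ be a projection in $P$, let $u,u'$ be Haar unitaries of $ePe$, and let $h$ be a Haar unitary of $(1-e)P(1-e)$.  By (2), the isomorphism $W^*(u) \oplus W^*(h) \to W^*(u') \oplus W^*(h)$ sending $u$ to $u'$ and fixing $h$ is implemented by a unitary.  This unitary commutes with $e$.
\end{proof}

\subsection{Intertwining}
The conclusions of our embedding theorem are phrased in terms of Popa's intertwining relation.  The following is \cite[Theorem 2.1 and Corollary 2.3]{P06}; see \cite[Theorem 4.3]{HI} for a version with no separability hypothesis.

\begin{theorem}[Popa] \label{T:popa}
Let $p \in M$ be a nonzero projection, and let $P \subseteq pMp$ and $B \subseteq M$ be unital von Neumann subalgebras.  Exactly one of the following holds.
\begin{enumerate}
\item There are nonzero projections $e \in P$ and $f \in B$, a unital normal $*$-homomorphism $\theta: ePe \to fBf$, and a nonzero partial isometry $v \in eMf$ such that $xv = v\theta(x)$ for all $x \in ePe$.
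\item There is a net $(u_\lambda)$ in $\Un(P)$ such that $\|E_B(a u_\lambda b)\|_2 \to 0$ for all $a,b \in M$.
\end{enumerate}
\end{theorem}

In case (1) we write $P \prec_M B$.  Note that then $v^*v$ commutes with $\theta(ePe)$, and $vv^*$ belongs to $(ePe)' \cap eMe = e(P' \cap pMp)$.  In case (2) we say that the net \textit{escapes} $B$.

If $P \not\prec_M B_i$ for $i = 1, \dots, m$, then a single net escapes all the $B_i$.  This is a standard observation.  Place $P$ in the upper left corner of $\MM_m(M)$, and apply the theorem to the diagonal subalgebra $B_1 \oplus \dots \oplus B_m$.  In case (1), the polar part of a nonzero entry of $v$ would show $P \prec_M B_i$ for some $i$.

\section{Generation and uniform approximation} \label{S:uniform}

\subsection{Polynomials of bounded complexity}
Throughout this section, $S_1 \subseteq S_2 \subseteq \cdots$ are subsets of $M_{\leq 1}$ that contain $1$, are closed under adjoints, and together generate $M$ as a von Neumann algebra.  They may be uncountable, and in most applications they all coincide.

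\begin{notation}
Let $W_r$ be the set of sums $\sum_{j=1}^r c_j s_j$, where $|c_j| \leq 1$ and each $s_j$ is a product of $r$ elements of $S_r$.  For $x \in M_{\leq 1}$ put
$$d_r(x) = \dist(x, W_r \cap M_{\leq 1}).$$
\end{notation}

The sets $W_r$ increase to the $*$-algebra generated by $\bigcup S_r$, so $d_r(x)$ decreases to $0$ by Kaplansky's density theorem.  Elements of $W_r$ have norm at most $r$, and a fixed $*$-polynomial takes tuples from $W_r$ into a single $W_{r'}$.  Each $d_r$ is $1$-Lipschitz and invariant under adjoints, and
\begin{equation} \label{E:product}
d_{rs}(xy) \leq d_r(x) + d_s(y), \qquad x,y \in M_{\leq 1}, \quad r,s \geq 2.
\end{equation}
Every contraction in a finite von Neumann algebra is an average of two unitaries.  So for any von Neumann subalgebra $Q$ of a corner of $M$,
\begin{equation} \label{E:average}
\sup_{x \in Q_{\leq 1}} d_{2r}(x) \leq \sup_{u \in \Un(Q)} d_r(u).
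\end{equation}

Little is lost by insisting that the approximants be contractions.

\begin{lemma} \label{T:trunc}
For every $r$ and $\eps > 0$ there is $r'$ such that $d_{r'}(x) \leq 2\dist(x, W_r) + \eps$ for all $x \in M_{\leq 1}$.
\end{lemma}

\begin{proof}
Let $y \in W_r$ have polar decomposition $v|y|$, and put $a = (|y| - 1)_+$.  Since $\re \tau(av^*x) \leq \tau(a)$,
$$\|a\|_2^2 = \tau(a|y|) - \tau(a) \leq \re \tau(av^*(y-x)) \leq \|a\|_2 \|y - x\|_2.$$
Hence the contraction $y' = y - va$ satisfies $\|x - y'\|_2 \leq 2\|x-y\|_2$.  Now $y' = yf(y^*y)$ for $f(t) = \min(1, t^{-1/2})$.  Fix a polynomial $q$ within $\eps/(2r)$ of $f$ on $[0,r^2]$.  Then $(1 + \eps/2)^{-1} y q(y^*y)$ is a contraction within $\eps$ of $y'$, and it lies in a set $W_{r'}$ that does not depend on $y$.
\end{proof}

\subsection{The uniform approximation principle}

\begin{theorem} \label{T:uniform}
If $P \subseteq pMp$ is a Haar homogeneous factor, then $d_r \to 0$ uniformly on $P_{\leq 1}$.
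\end{theorem}

We prove this in three stages, keeping $P$ fixed.  The first treats abelian subalgebras.  Its device, encoding an arbitrary sequence as commutators with a single element, is adapted from arguments for infinite symmetric groups \cite{Ga,Be}.

\begin{lemma} \label{T:abelian}
If $B \subseteq P$ is a diffuse separable abelian unital subalgebra, then $d_r \to 0$ uniformly on $\Un(B)$.
\end{lemma}

\begin{proof}
Like any $\T$ factor, $P$ contains commuting independent Haar unitaries $h_0, h_1, h_2, \dots$.  By Proposition \ref{T:haar}(2) we may conjugate them so that $h_0$ generates $B$.

Suppose the lemma fails.  Then there is $\eps > 0$ with $\sup_{\Un(B)} d_r > 4\eps$ for every $r$.  For each $n \geq 1$, first choose $r_n > n$ with $d_{r_n}(h_n) < \eps$, and then choose $b_n \in \Un(B)$ with $d_{r_n^4}(b_n) > 4\eps$.

The unitaries $b_n h_n$, $n \geq 1$, commute.  For any nonzero finitely supported sequence of integers $(k_n)$, independence gives
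$$\tau\Big(\prod_n (b_n h_n)^{k_n}\Big) = \tau\Big(\prod_n b_n^{k_n} \prod_n h_n^{k_n}\Big) = 0.$$
So $h_n \mapsto b_n h_n$ ($n \geq 1$) extends to a trace-preserving isomorphism between diffuse separable abelian subalgebras of $P$.  It is implemented by some $w \in \Un(P)$, which means that
$$b_n = w h_n w^* h_n^* \qquad \text{for all } n \geq 1.$$
For large $n$ we have $d_{r_n}(w) < \eps$.  Then \eqref{E:product} gives $d_{r_n^4}(b_n) < 4\eps$, a contradiction.
\end{proof}

The second stage is a category argument.

\begin{lemma} \label{T:baire}
For every $\eps > 0$ there are $r$ and a unital matrix subalgebra $\MM_k \subseteq P$ such that $d_r \leq \eps$ on the unit ball of $\MM_k' \cap P$.
\end{lemma}

\begin{proof}
The sets
$$F_r = \{v \in \Un(P) \mid d_r(v^n) \leq \eps \text{ for all } n \geq 1\}$$
are closed in the complete metric space $\Un(P)$.  They cover it by Lemma \ref{T:abelian}, because every unitary of $P$ lies in a diffuse separable abelian subalgebra.  So some $F_r$ has nonempty interior.  The unitaries of finite order whose spectral projections have rational normalized trace are dense in $\Un(P)$.  Pick such a unitary $v_0$ in the interior of $F_r$.  It belongs to a unital matrix subalgebra $\MM_k \subseteq P$.

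Let $u \in \Un(\MM_k' \cap P)$, and write $u = \exp(ih)$ with $h$ self-adjoint in $\MM_k' \cap P$.  If $n$ is a large multiple of the order of $v_0$, then $v = v_0 \exp(ih/n)$ lies in $F_r$ and $v^n = u$.  Thus $d_r(u) \leq \eps$.  By \eqref{E:average}, the lemma holds with $2r$ in place of $r$.
\end{proof}

One would now like to approximate each of the $k^2$ matrix entries of an element of $P$.  The difficulty is that $k$ depends on $\eps$, so the total error need not be small.  The third stage avoids this by reducing to elements whose entries are all of order $k^{-1/2}$.

Let $(e_{ij})$ be matrix units for $\MM_k$.  Each $x \in P$ is uniquely $\sum_{i,j} e_{ij} x_{ij}$ with $x_{ij} \in \MM_k' \cap P$, and $\|x_{ij}\| = \|e_{ii} x e_{jj}\|$.  Put
$$\F = \{x \in P \mid \|x_{ij}\| \leq 2/\sqrt{k} \text{ for all } i,j\}.$$
This set is closed under adjoints.

\begin{lemma} \label{T:flat}
For every $\eps > 0$, each unitary of $P$ is a product of two unitaries of $P$ that are within $\eps$ of $\F$.
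\end{lemma}

\begin{proof}
We may assume $k \geq 2$.  Given $u \in \Un(P)$, use Theorem \ref{T:facts} to find a separable $\T$ subfactor $N \subseteq P$ containing $u$ and $\MM_k$, and a Haar unitary $g \in N^\U$ free from $N$.  Then $gNg^*$ is free from $N$.  The product of two free projections of normalized trace $\alpha \leq 1/2$ has norm $2\sqrt{\alpha(1-\alpha)}$ (see \cite[Section 3.6]{VDN}).  Therefore
$$\|e_{ii} ug e_{jj}\| = \|(u^* e_{ii} u)(g e_{jj} g^*)\| \leq 2/\sqrt{k},$$
and likewise $\|e_{ii} g e_{jj}\| \leq 2/\sqrt{k}$.

Represent $g$ by unitaries $g_n \in N$.  The entries of $g$ and $ug$ lie in $(\MM_k' \cap N)^\U$, and they have representing sequences bounded by $2/\sqrt{k}$.  So the distances from $g_n$ and $ug_n$ to $\F$ tend to $0$ along $\U$.  Write $u = (ug_n) g_n^*$ for a suitable $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}]
Fix $\eps > 0$, take $r$ and $\MM_k$ from Lemma \ref{T:baire}, and define $\F$ as above.  The map
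$$E(y) = \frac1k \sum_{a,b} e_{ab} y e_{ba}, \qquad y \in M,$$
is the $\|\cdot\|_2$-orthogonal projection onto $\MM_k' \cap pMp$.

Let $x \in \F$.  Choose contractions $y_{ij} \in W_r$ with $\|\frac{\sqrt{k}}{2} x_{ij} - y_{ij}\|_2 \leq 2\eps$, and set
$$z = \frac{2}{\sqrt{k}} \sum_{i,j} e_{ij} E(y_{ij}).$$
The errors in different entries are orthogonal, and $E(x_{ij}) = x_{ij}$, so
$$\|x - z\|_2^2 = \frac1k \sum_{i,j} \Big\|E\Big(x_{ij} - \frac{2}{\sqrt{k}} y_{ij}\Big)\Big\|_2^2 \leq \frac1k \cdot k^2 \cdot \frac{16\eps^2}{k} = 16\eps^2.$$
Now $z$ is a fixed polynomial in the contractions $e_{ab}$ and $y_{ij}$.  Replacing each of the finitely many $e_{ab}$ by a sufficiently close contraction from $\bigcup_s W_s$ changes $z$ by at most $\eps$, whatever the $y_{ij}$ are.  Hence there is $r_1$ such that $\dist(x, W_{r_1}) \leq 5\eps$ for all $x \in \F$.

A unitary within $\eps$ of $\F$ is then within $6\eps$ of $W_{r_1}$.  By Lemma \ref{T:trunc} there is $r_2 \geq 2$ such that $d_{r_2} \leq 13\eps$ on all such unitaries.  Lemma \ref{T:flat} and \eqref{E:product} give $d_{r_2^2} \leq 26\eps$ on $\Un(P)$, and \eqref{E:average} finishes the proof.
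\end{proof}

We will mostly use the theorem through a dual statement.  It says that any finite family of unitaries in $P$ correlates with a single short word in the generators.

\begin{corollary} \label{T:correlate}
Let $P \subseteq pMp$ be a Haar homogeneous factor.  There are $r$ and $c > 0$ such that for every $n$ and all $u_1, \dots, u_n \in \Un(P)$, some product $s$ of $r$ elements of $S_r$ satisfies
\begin{equation} \label{E:correlate}
\sum_{i=1}^n |\tau(s^* u_i)| \geq c\sqrt{n}.
\end{equation}
\end{corollary}

\begin{proof}
Put $t = \tau(p)$, and choose $r$ so that $d_r < \sqrt{t}/4$ on $P_{\leq 1}$.  Let $\xi = n^{-1/2} \sum_i \pm u_i$, with independent uniformly random signs.  Then $\EE\|\xi\|_2^2 = t$ and $\EE\|\xi\|_4^4 \leq 3t$.  As in the usual proof of Khintchine's inequality, H\"older's inequality
$$\EE\|\xi\|_2^2 \leq (\EE\|\xi\|_1)^{2/3} (\EE\|\xi\|_4^4)^{1/3}$$
gives $\EE\|\xi\|_1 \geq t/\sqrt{3}$.  Since $\EE\|\xi\|_2 \leq \sqrt{t}$, some choice of signs has
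$$\|\xi\|_1 - \frac{\sqrt{t}}{4} \|\xi\|_2 \geq \frac{t}{4}.$$
Let $v \in P$ be the polar part of this $\xi$, so that $\tau(v^*\xi) = \|\xi\|_1$.  If $y \in W_r$ is within $\sqrt{t}/4$ of $v$, then $|\tau(y^*\xi)| \geq t/4$.  One of the $r$ products $s$ occurring in $y$ therefore has $|\tau(s^*\xi)| \geq t/(4r)$, and we take $c = t/(4r)$.
\end{proof}

\section{Embeddings and nonembeddings} \label{S:embed}

\subsection{Locating an ultraproduct}

\begin{theorem} \label{T:embed}
Let $P \subseteq pMp$ be a Haar homogeneous factor, for instance an ultraproduct.
\begin{enumerate}
\item If $M = M_1 \ot \cdots \ot M_m$, then $P \prec_M M_i$ for some $i$.
\item If $M = M_1 * \cdots * M_m$, then $P \prec_M M_i$ for some $i$.
\item Suppose that $M$ is a crossed product of $B$ by a trace-preserving cocycle action of a discrete group, or that $B$ is a regular subalgebra of $M$ with $B' \cap M \subseteq B$.  Then $P \prec_M B$.
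\item If $M$ is generated by an increasing sequence of unital von Neumann subalgebras $M_i$, then $P \prec_M M_i$ for some $i$.
\item If $M = M_1 *_B M_2$, then $P \prec_M M_1$ or $P \prec_M M_2$.
\end{enumerate}
\end{theorem}

Part (5) relies on a theorem of Ioana, Peterson, and Popa and plays no role in our uniqueness theorems, so its proof is deferred to the appendix.  For (1)--(3) we show that unitaries taken far apart along an escaping net keep the left side of \eqref{E:correlate} bounded.  The following gliding hump estimate handles (1) and (2) together.

\begin{lemma} \label{T:hump}
Let $(\eta_\lambda)$ be a net in the unit ball of a Hilbert space $H_1 \otimes \cdots \otimes H_l$.  Suppose that for each $t$, and each choice of vectors $\xi_s \in H_s$ for $s \neq t$,
\begin{equation} \label{E:legs}
\sup_{\|\xi_t\| \leq 1} |\langle \eta_\lambda, \xi_1 \otimes \cdots \otimes \xi_l \rangle| \to 0.
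\end{equation}
Fix $n$.  If $\lambda_1, \dots, \lambda_n$ are chosen in turn, each sufficiently large in terms of the previous ones, then
$$\sum_{i=1}^n |\langle \eta_{\lambda_i}, \xi_1 \otimes \cdots \otimes \xi_l \rangle| \leq l^2 \qquad \text{whenever } \|\xi_1\|, \dots, \|\xi_l\| \leq 1.$$
\end{lemma}

\begin{proof}
Along with the $\lambda_i$ we choose finite rank projections $0 = q_t^0 \leq q_t^1 \leq \dots \leq q_t^n$ on each $H_t$.  At stage $i$, let $\Pi_i$ be the join of the $l$ commuting projections obtained from $q_1^{i-1} \otimes \cdots \otimes q_l^{i-1}$ by replacing one factor with the identity.  By \eqref{E:legs}, $\|\Pi_i \eta_{\lambda_i}\| < 1/(2n)$ once $\lambda_i$ is large enough.  After fixing $\lambda_i$, choose the $q_t^i$ so that $Q_i = q_1^i \otimes \cdots \otimes q_l^i$ satisfies $\|(1 - Q_i)\eta_{\lambda_i}\| < 1/(2n)$.

Put $p_t^i = q_t^i - q_t^{i-1}$ and expand $Q_i = \bigotimes_t (q_t^{i-1} + p_t^i)$.  The projection $Q_i(1 - \Pi_i)$ is the sum of the terms containing at least two factors $p_t^i$.  So for $\xi = \xi_1 \otimes \cdots \otimes \xi_l$,
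$$|\langle \eta_{\lambda_i}, \xi \rangle| \leq \frac1n + \|Q_i(1 - \Pi_i)\xi\| \leq \frac1n + \sum_{s<t} \|p_s^i \xi_s\| \, \|p_t^i \xi_t\|.$$
For each $t$ the projections $p_t^1, \dots, p_t^n$ are orthogonal.  Summing over $i$ and using Cauchy--Schwarz gives the bound $1 + l(l-1)/2 \leq l^2$.
\end{proof}

Since the net is bounded, it suffices to check \eqref{E:legs} for $\xi_s$ in dense subspaces.

\begin{proof}[Proof of Theorem \ref{T:embed}(1)--(4)]
For (1)--(3), suppose the conclusion fails.  Let $(u_\lambda)$ be a net in $\Un(P)$ that escapes all the $M_i$, or $B$, as appropriate.  In each case we take all $S_r$ equal to a single set $S$, and we let $r$ and $c$ be given by Corollary \ref{T:correlate}.

(1): Let $S$ consist of the tensors $a_1 \otimes \cdots \otimes a_m$ of contractions.  It is closed under products.  View $u_\lambda$ as a vector in $L^2(M_1) \otimes \cdots \otimes L^2(M_m)$.  For $\xi_s = a_s \in M_s$, the supremum in \eqref{E:legs} equals $\|E_{M_t}(a^* u_\lambda)\|_2$, where $a = \prod_{s \neq t} a_s$.  This tends to $0$.  So for each $n$, Lemma \ref{T:hump} gives $u_1, \dots, u_n \in \Un(P)$ with $\sum_i |\tau(s^* u_i)| \leq m^2$ for all $s \in S$.  For large $n$ this contradicts \eqref{E:correlate}.

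(2): Let $S$ be the union of the unit balls of the $M_i$.  With $H_i = L^2(M_i) \ominus \CC$, the space $L^2(M)$ is the direct sum of $\CC$ and the spaces $H_{i_1} \otimes \cdots \otimes H_{i_l}$ in which adjacent indices differ.  A \textit{reduced word} $a_1 \cdots a_l$, with trace zero letters $a_s \in M_{i_s}$, corresponds to the vector $a_1 \otimes \cdots \otimes a_l$.  Writing $x = a_1 \cdots a_{t-1}$ and $y = a_{t+1} \cdots a_l$, we have
$$|\tau((a_1 \cdots a_l)^* u_\lambda)| = |\tau(a_t^* x^* u_\lambda y^*)| \leq \|a_t\|_2 \, \|E_{M_{i_t}}(x^* u_\lambda y^*)\|_2.$$
So the components of the $u_\lambda$ in each summand satisfy \eqref{E:legs}.  Also $\tau(u_\lambda) = \tau(E_{M_1}(u_\lambda)) \to 0$.

Only finitely many summands have $l \leq r$, and we can apply Lemma \ref{T:hump} to all of them at once.  For each $n$ this gives $u_1, \dots, u_n \in \Un(P)$ such that $\sum_i |\tau(w^* u_i)| \leq r^2$ whenever $w$ is $1$ or a reduced word of length at most $r$ whose letters are contractions.

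A contraction $a \in M_i$ can be written as $\tau(a) + 2a'$, with $a'$ a trace zero contraction.  By induction on $r$, a product $s$ of $r$ elements of $S$ is therefore a linear combination of words $w$ as above, with coefficients whose absolute values sum to at most $3^r$.  Thus $\sum_i |\tau(s^* u_i)| \leq 3^r r^2$, again contradicting \eqref{E:correlate}.

(3): For a crossed product, let $\G$ be the group generated by $\Un(B)$ and the canonical unitaries.  In the other case let $\G$ be the normalizer of $B$.  Either way $\G$ is a group that generates $M$, and
\begin{equation} \label{E:groupoid}
E_B(g) g^* \in B \qquad \text{for all } g \in \G.
\end{equation}
Indeed, in the first case $E_B(g)$ is $g$ or $0$, and in the second $E_B(g)g^*$ commutes with $B$.  Take $S = \G$.

Let $g,h \in \G$.  By \eqref{E:groupoid}, $E_B(h^*g) = zh^*g$ for a contraction $z \in B$, so
$$E_B(g^*h)^* E_B(g^* u_\lambda) = E_B\big(E_B(h^*g) g^* u_\lambda\big) = z E_B(h^* u_\lambda).$$
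The right side tends to $0$ uniformly in $g$.  The span of $\G$ is dense in $M$ and $\|E_B(g^*u_\lambda)\| \leq 1$, so for every $x \in M$,
$$\sup_{g \in \G} \|E_B(g^*x)^* E_B(g^* u_\lambda)\|_2 \to 0.$$
Given $n$, we can therefore choose $u_1, \dots, u_n$ from the net so that for all $g \in \G$, the contractions $b_i = E_B(g^*u_i)$ satisfy $\|b_i^* b_j\|_2 \leq n^{-2}$ for $i \neq j$.

Fix $g$, and put $a_i = |b_i^*|$ and $\sigma = \sum_i \tau(a_i)$.  Then $\|a_i a_j\|_2 = \|b_i^* b_j\|_2$ and $a_i^2 \leq a_i$, whence
$$\sigma^2 \leq \Big\|\sum_i a_i\Big\|_2^2 \leq \sigma + 1.$$
So $\sum_i |\tau(g^* u_i)| = \sum_i |\tau(b_i)| \leq \sigma \leq 2$.  This contradicts \eqref{E:correlate} for large $n$.

(4): Take $S_r = (M_r)_{\leq 1}$, so that $W_r \subseteq M_r$.  By Theorem \ref{T:uniform} there is $r$ with $\|E_{M_r}(u)\|_2 \geq \|p\|_2/2$ for all $u \in \Un(P)$.  Hence no net in $\Un(P)$ escapes $M_r$.
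\end{proof}

\subsection{Algebras that contain no ultraproduct}
Call $M$ \textit{small} if no corner of $M$ contains a Haar homogeneous factor.

\begin{corollary} \label{T:small}
Separable algebras and abelian algebras are small, and each construction in Theorem \ref{T:embed} produces a small algebra when the $M_i$, or $B$, are small.  In particular, group von Neumann algebras of discrete groups of any cardinality are small, and so are algebras with a Cartan subalgebra.
\end{corollary}

\begin{proof}
The abelian case is clear.  If $M$ is separable we may take each $S_r$ finite, which makes each $W_r$ compact.  Theorem \ref{T:uniform} would then make the unit ball of a Haar homogeneous subfactor totally bounded, but the powers of a Haar unitary are orthogonal.  Finally, if $P \prec_M B$, then a corner of $P$ embeds in a corner of $B$, and Proposition \ref{T:haar}(3) applies.
\end{proof}

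\begin{remark}
The corollary answers \cite[Problems 6 and 39]{KE} negatively; compare \cite{Ma}.  Problem 39 asks whether an ultrapower can be a group von Neumann algebra.  Problem 6 asks whether the subalgebra of $\Pi_\U \MM_n$ generated by sequences of permutation matrices contains a matrix ultraproduct.  These sequences normalize the ultraproduct of the diagonals, which is maximal abelian, so they lie in an algebra with a Cartan subalgebra.
\end{remark}

\section{Isomorphic and nonisomorphic products} \label{S:products}

We now return to the uniqueness questions from the Introduction and take them one at a time.

\textbf{Q.} Can a tensor product of ultraproducts be factored in an unexpected way?

\textbf{A.} No.  To make this precise we must allow for the isomorphism $N_1 \ot N_2 \simeq N_1^t \ot N_2^{1/t}$, where $N^t$ denotes the amplification of $N$ by $t > 0$.  Say that two decompositions
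$$M = N_1 \ot \cdots \ot N_n = \widetilde{N}_1 \ot \cdots \ot \widetilde{N}_n$$
into $\T$ factors are \textit{equivalent} if there are nonzero projections $f_j \in N_j$, $g_j \in \widetilde{N}_j$ and a partial isometry $v \in M$ with
$$v^*v = f_1 \cdots f_n, \qquad vv^* = g_1 \cdots g_n, \qquad v(f_j N_j f_j)v^* = (g_j \widetilde{N}_j g_j) vv^* \quad \text{for all } j.$$
This is the usual notion of uniqueness up to amplification and unitary conjugacy.  It is transitive, because the projections can be shrunk and then replaced by equivalent ones.  It implies $\widetilde{N}_j \simeq N_j^{t_j}$, where the numbers $t_j = \tau(f_j)/\tau(g_j)$ have product $1$.

The next lemma is a form of \cite[Proposition 12]{OP}.  We repeat the argument to make clear that separability is not needed.

\begin{lemma}[Ozawa--Popa] \label{T:split}
Let $M = N_1 \ot \cdots \ot N_n$ be a decomposition into $n \geq 2$ $\T$ factors, and let $P \subseteq M$ be a unital $\T$ subfactor such that $P' \cap M$ is a $\T$ factor.  If $P \prec_M N_1$, then $P$ is contained in the first factor of an equivalent decomposition.
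\end{lemma}

\begin{proof}
Take $e, f, \theta, v$ as in Theorem \ref{T:popa}(1).  Then $vv^* = ee'$ for a projection $e' \in P' \cap M$.  Shrinking $e$, we may assume $\tau(e) = 1/a$ for an integer $a$.

Put $K = N_2 \ot \cdots \ot N_n$ and $D = \theta(ePe)' \cap fN_1f$, so that $v^*v \in D \ot K$.  The center-valued trace of $v^*v$ dominates $\gamma z$ for some $\gamma > 0$ and nonzero central projection $z \in D$.  Choose projections $q_j \in N_j$ ($j \geq 2$) whose product $q$ satisfies $\tau(q) \leq \gamma$ and $a\tau(z)\tau(q) = 1/b$ for an integer $b$.  There is a partial isometry $w \in D \ot K$ with $w^*w = zq$ and $ww^* \leq v^*v$.  Replace $f, \theta, v$ by $z, \theta(\cdot)z, vw$.  We now have $v^*v = fq$, and $vv^* = ee'$ for a new projection $e' \in P' \cap M$ of trace $1/b$.

Choose unital matrix algebras $\MM_a \subseteq P$ and $\MM_b \subseteq P' \cap M$ having $e$ and $e'$ as minimal projections.  They identify $M$ with $\MM_a \otimes \MM_b \otimes ee'Mee'$, and $P$ with $\MM_a \otimes 1 \otimes (ePe)e'$.  Conjugation by $v$ carries the decomposition $fN_1f \ot q_2N_2q_2 \ot \cdots \ot q_nN_nq_n$ to a decomposition $L_1 \ot \cdots \ot L_n$ of $ee'Mee'$, and $(ePe)e' = v\theta(ePe)v^* \subseteq L_1$.  So
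$$M = (\MM_a \otimes L_1) \ot (\MM_b \otimes L_2) \ot L_3 \ot \cdots \ot L_n$$
has $P$ inside its first factor, and $v$ witnesses the equivalence.
\end{proof}

\begin{theorem} \label{T:upf}
Let $P_1, \dots, P_m$ be Haar homogeneous factors, for instance ultraproducts, and suppose
$$M = P_1 \ot \cdots \ot P_m = N_1 \ot \cdots \ot N_n$$
for arbitrary $\T$ factors $N_j$.  Then there is a partition of $\{1, \dots, m\}$ into nonempty sets $I_1, \dots, I_n$ such that the second decomposition is equivalent to the one with factors $\overline{\bigotimes}_{i \in I_j} P_i$.

If the $N_j$ are also Haar homogeneous, then $m = n$, and after a permutation $N_j \simeq P_j^{t_j}$ with $t_1 \cdots t_n = 1$.
\end{theorem}

\begin{proof}
We use induction on $m$.  There is nothing to prove if $n = 1$, so let $n \geq 2$.  By Theorem \ref{T:embed}(1) we may assume $P_1 \prec_M N_1$.  The powers of a Haar unitary in $N_2$ escape $N_1$, so $P_1 \neq M$ and $m \geq 2$.  This settles the case $m=1$: Haar homogeneous factors are prime.

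By Lemma \ref{T:split} we may assume $P_1 \subseteq N_1$.  Put $L = P_1' \cap N_1$.  Computing the relative commutants of $P_1$ and of $N_2 \ot \cdots \ot N_n$ in both decompositions gives
$$P_2 \ot \cdots \ot P_m = L \ot N_2 \ot \cdots \ot N_n, \qquad N_1 = P_1 \ot L.$$
In particular $L$ is a factor.  If $L$ is of type $\T$, apply the inductive hypothesis to the first equation, and then tensor the first factor with $P_1$.  If $L$ is a matrix algebra, then the given decomposition is equivalent to $P_1 \ot (L \ot N_2) \ot N_3 \ot \cdots \ot N_n$, with $v$ a minimal projection of $L$.  In this case take $I_1 = \{1\}$ and apply the inductive hypothesis to the remaining factors.

For the last sentence, primeness of the $N_j$ forces each $I_j$ to be a singleton.
\end{proof}

\begin{remark}
Theorem \ref{T:embed}(1) and Lemma \ref{T:split} apply equally to $P \ot N = N_1 \ot N_2$, where $P$ is an ultraproduct and the other three $\T$ factors are arbitrary.  So ultraproducts are strongly prime in the sense of Isono \cite{Is}.
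\end{remark}

\textbf{Q.} (\cite[Problem 49]{KE}) Suppose $N_1^\U \ot N_2^\U \simeq M_1^\U \ot M_2^\U$.  Are the $N_i$ elementarily equivalent to the $M_i$, in some order?

\textbf{A.} Yes, up to amplification, and one can say exactly when such an isomorphism exists.

\begin{corollary} \label{T:49}
For $\T$ factors $N_1, N_2, M_1, M_2$, we have $N_1^\U \ot N_2^\U \simeq M_1^\U \ot M_2^\U$ if and only if, after possibly exchanging $M_1$ and $M_2$, there is $t > 0$ with
$$M_1^\U \simeq (N_1^t)^\U \qquad \text{and} \qquad M_2^\U \simeq (N_2^{1/t})^\U.$$
In this case $M_1 \equiv N_1^t$ and $M_2 \equiv N_2^{1/t}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T:upf} with the isomorphism $(N^\U)^t \simeq (N^t)^\U$.
\end{proof}

The parameter $t$ can be dropped when $N_1$ and $N_2$ have full fundamental group, for instance when they are McDuff.  It can be dropped from the last sentence in general exactly when $N^t \equiv N$ for all $N$ and $t$, as one sees from $N^\U \ot R^\U \simeq (N^t)^\U \ot R^\U$.  That is a separate question about a single factor (cf.\ \cite[Problem 48]{KE}), and we do not address it.

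\textbf{Q.} (\cite[Problem 50]{KE}) Suppose $N_1^\U * \cdots * N_m^\U \simeq M_1^\U * \cdots * M_n^\U$.  Must $m = n$, with the $N_i$ elementarily equivalent to the $M_i$ in some order?

\textbf{A.} Yes.  In fact the ultrapowers themselves are matched by unitary conjugacies, and one may add a small free factor on each side.  We first recall a standard property of free products, which goes back to \cite{P83}; see also \cite[Theorem 1.1]{IPP}.

\begin{lemma} \label{T:mixing}
Let $M_i$ and $M_j$ be among the free factors of a tracial free product $M$.  Let $\theta: Q \to M_i$ and $\theta': Q \to M_j$ be normal embeddings of a $\T$ factor, not necessarily unital.  Suppose $x \in \theta(1)M$ satisfies $\theta(a)x = x\theta'(a)$ for all $a \in Q$.  Then $x \in M_i$ if $i = j$, and $x = 0$ if $i \neq j$.
\end{lemma}

\begin{proof}
Let $H = L^2(M) \ominus L^2(M_i)$ if $i = j$, and $H = L^2(M)$ otherwise.  The decomposition into reduced words shows that $H$ is a multiple of the coarse bimodule $L^2(M_i) \otimes L^2(M_j)$.  Let $\xi$ be the component of $x$ in $H$, and let $a \in Q$ be a Haar unitary.  The vectors $\theta(a^n)\xi\theta'(a^n)^*$ all equal $\xi$, and they tend weakly to $0$.
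\end{proof}

\begin{theorem} \label{T:kurosh}
Let $P_1, \dots, P_m$ and $Q_1, \dots, Q_n$ be Haar homogeneous factors, for instance ultraproducts, with $m,n \geq 1$.  Let $P_0$ and $Q_0$ be small, for instance $\CC$.  If
$$M = P_0 * P_1 * \cdots * P_m = Q_0 * Q_1 * \cdots * Q_n,$$
then $m = n$, and there are a permutation $\pi$ of $\{1, \dots, m\}$ and unitaries $u_i \in M$ with $u_i P_i u_i^* = Q_{\pi(i)}$.
\end{theorem}

\begin{proof}
Fix $i \geq 1$.  Lemma \ref{T:mixing} gives $P_i' \cap M = \CC$.  In particular $M$ is a factor, so the two free product traces agree.  By Theorem \ref{T:embed}(2), $P_i \prec_M Q_j$ for some $j$, and $j \neq 0$ because $Q_0$ is small.  Take $e, f, \theta, v$ as in Theorem \ref{T:popa}(1).  Then $vv^* = e$ by irreducibility, and $v^*v \in Q_j$ by Lemma \ref{T:mixing}.  Hence
$$v^* P_i v = \theta(eP_ie)v^*v \subseteq Q_j.$$

Shrinking $e$, assume $\tau(e) = 1/k$ for an integer $k$.  Choose partial isometries $a_1, \dots, a_k \in P_i$ with initial projection $e$, and $c_1, \dots, c_k \in Q_j$ with initial projection $v^*v$, such that $\sum a_l a_l^* = \sum c_l c_l^* = 1$.  Then $u_i = \sum c_l v^* a_l^*$ is a unitary with $u_i P_i u_i^* \subseteq Q_j$.  Set $\pi(i) = j$.

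By symmetry there are a map $\rho$ and unitaries $w_j$ with $w_j Q_j w_j^* \subseteq P_{\rho(j)}$ for $j \geq 1$.  With $j = \pi(i)$, the unitary $x = w_j u_i$ satisfies
$$x P_i x^* \subseteq w_j Q_j w_j^* \subseteq P_{\rho(j)}.$$
Lemma \ref{T:mixing} forces $\rho(j) = i$ and $x \in P_i$.  Both inclusions are then equalities, so $u_i P_i u_i^* = Q_{\pi(i)}$.  We have shown that $\rho \circ \pi$ is the identity, and by symmetry so is $\pi \circ \rho$.
\end{proof}

\textbf{Q.} Do these theorems pass to separable factors that are elementarily equivalent to ultraproducts?

\textbf{A.} Not in general, since $R \ot R \simeq R$ and $L(\FF_3) * L(\FF_3) \simeq L(\FF_2) * L(\FF_2) * L(\FF_2)$.  The step that breaks down is Lemma \ref{T:abelian}.  There the unitary $w$ is chosen to defeat a rate of approximation given in advance, and a separable factor has too few unitaries to defeat every rate.  For the same reason our method does not reach the separable counterpart of Corollary \ref{T:small}.

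\begin{question}
Does every separable $\T$ factor embed in a group von Neumann algebra?
\end{question}

\appendix

\section{Proof of Theorem \ref{T:embed}(5)}

In an amalgamated free product $M_1 *_B M_2$, a reduced word of length $l \geq 1$ is an alternating product of $l$ elements of $M_1 \cap \ker E_B$ and $M_2 \cap \ker E_B$.  Elements of $B$ have length $0$, and words of different lengths are orthogonal.  For $0 < \rho < 1$, let $m_\rho$ be the map that multiplies words of length $l$ by $\rho^l$.  We use the following result of Ioana, Peterson, and Popa \cite[Theorem 4.3]{IPP}, in the form given by \cite[Theorem 5.4]{PV}.

\begin{theorem} \label{T:ipp}
Let $N = N_1 *_{B_0} N_2$ be a separable tracial amalgamated free product, and let $Q \subseteq pNp$ be a von Neumann subalgebra.  Suppose there are $0 < \rho < 1$ and $\delta > 0$ with $\tau(u^* m_\rho(u)) \geq \delta$ for all $u \in \Un(Q)$.  Then $Q \prec_N N_1$ or $Q \prec_N N_2$.
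\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:embed}(5)]
Take every $S_r$ to be $(M_1)_{\leq 1} \cup (M_2)_{\leq 1}$.  Then $W_r$ lies in the span of the words of length at most $r$.  By Theorem \ref{T:uniform} there is $r$ such that the component of each $u \in \Un(P)$ in the closure of this span has norm at least $\|p\|_2/2$.  Therefore
\begin{equation} \label{E:length}
\tau(u^* m_{1/2}(u)) \geq 2^{-r} \tau(p)/4 \qquad \text{for all } u \in \Un(P).
\end{equation}

Suppose that some net in $\Un(P)$ escapes both $M_1$ and $M_2$.  We pass to a separable subalgebra by a L\"owenheim--Skolem argument.  Call a pair of separable unital subalgebras $N_i \subseteq M_i$ \textit{admissible} if $E_B(N_1) \cup E_B(N_2) \subseteq N_1 \cap N_2$.  For such a pair put $B_0 = N_1 \cap N_2 \cap B$.  Then $E_B$ agrees with $E_{B_0}$ on each $N_i$, so the pair generates a copy of $N_1 *_{B_0} N_2$, with word length inherited from $M$.  An increasing sequence of admissible pairs generates an admissible pair.  Moreover, any admissible pair can be enlarged to one whose generated algebra contains a given element of $M$.  To see this, add the countably many letters needed to approximate that element, and close under $E_B$ in countably many steps.

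Start with an admissible pair whose generated algebra $N^{(1)}$ contains $p$.  Given $N^{(n)}$, fix a dense sequence in its unit ball.  Choose $u_n$ from the net so that $\|E_{M_i}(a u_n b)\|_2 < 1/n$ for $i = 1,2$ and all $a,b$ among the first $n$ terms of the $n$ sequences fixed so far.  Then enlarge the pair so that its generated algebra $N^{(n+1)}$ contains $u_n$.

In the limit we obtain a separable algebra $N = N_1 *_{B_0} N_2$, and the $u_n$ generate a subalgebra $Q \subseteq P \cap pNp$.  For all $a,b \in N$,
$$\|E_{N_i}(a u_n b)\|_2 \leq \|E_{M_i}(a u_n b)\|_2 \to 0.$$
Thus $Q \not\prec_N N_1$ and $Q \not\prec_N N_2$.  In view of \eqref{E:length}, this contradicts Theorem \ref{T:ipp}.
\end{proof}

\end{document}
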